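\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pol}{\mathbf e}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\U}{\Upsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ls}{\lesssim}

\title{Rapidly rotating fluids under a stationary random wind:\\ the sharp non-resonance condition}
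\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Coriolis system in a periodic slab, driven by a stationary random surface stress, in the limit of fast rotation and small vertical viscosity. Convergence to the envelope equation was known for winds with almost periodic paths and no spectrum near the inertial frequency. We prove it for every bounded or Gaussian wind whose spectral mass within distance $r$ of that frequency is $o(r^{1/2})$. This covers mixing winds, and surface layers whose amplitude grows like a negative power of the Rossby number. The condition is necessary for Gaussian winds, and $o$ cannot be replaced by $O$ for bounded ones. We also show that the envelope equation is well posed in $L^2$ on every torus, and in the critical scaling the convergence holds for all data of finite energy.
\end{abstract}

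\section{Introduction}

This paper determines how much energy a random wind may carry near the inertial frequency before the usual asymptotic description of a wind-driven ocean breaks down. The fluid fills $\U=\T^2\times(0,a)$, where $\T^2$ has arbitrary periods $a_1,a_2$. Its velocity $u=(u_h,u_3)$ solves
\begin{equation}\label{NS}
\begin{gathered}
\p_tu+u\cdot\nabla u+\frac1\e e_3\wedge u-\Delta_hu-\nu\p_z^2u+\nabla p=0,\qquad \dv u=0,\qquad u_{|t=0}=u_0,\\
u_{|z=0}=0,\qquad u_{3|z=a}=0,\qquad \p_zu_{h|z=a}=\beta\sigma^\e .
\end{gathered}
\end{equation}
Here $\e$ is the Rossby number, $\nu$ is the vertical viscosity, and the wind $\sigma^\e=\sigma(t,t/\e,x_h;\omega)$ is stationary in the fast time. We let $\e\to0$ in the regime $\nu=O(\e)$, $\beta\sqrt{\e\nu}=O(1)$, that is,
\begin{equation}\label{regime}
\kappa:=\sqrt{\nu/\e}=O(1),\qquad \gamma:=\nu\beta=O(\kappa).
\end{equation}
The wind acts on the limit flow only in the critical scaling $\kappa\sim\gamma\sim1$.

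The non-resonant problem was studied by Colin and Fabrie \cite{CF}, Desjardins and Grenier \cite{DG} and Masmoudi \cite{M}; see also \cite{GM,CDGG}. The closest work is that of Dalibard \cite{D}. She proved convergence in the regime \eqref{regime} for bounded stationary winds which have an integrable spectrum and no spectrum near the inertial frequencies $\pm1$. Dalibard and Saint-Raymond \cite{DSR} allow resonant frequencies, but for the linear equation, with finitely many frequencies, and with $\nu^{3/4}\beta\to0$. That a random wind with spectrum at $\pm1$ makes the Ekman current diverge was observed on a linear model in \cite{AGB}. More recent stochastic results concern noise in the bulk \cite{GS}, or well-posedness at fixed parameters \cite{BHHS,Zo}. We know of no convergence result for \eqref{NS} in the critical scaling when the spectrum of the wind reaches the inertial frequency.

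\subsection{Background on rotating fluids}

Fix $T>0$. We write $y=a-z$, $\Lambda=(1-\Delta_h)^{1/2}$, $\|f\|=\|f\|_{L^2(\U)}$ and $\|f\|_s=\|\Lambda^sf\|$. The last norm defines $H^{s,0}$, and $H^{s,1}=\{f:\ f,\p_zf\in H^{s,0}\}$. Set
\begin{gather*}
\cH=\{f\in L^2(\U)^3:\ \dv f=0,\ f_{3|z=0}=f_{3|z=a}=0\},\qquad \cV=\{f\in\cH\cap H^1:\ f_{|z=0}=0\},\\
\cW=L^\infty(0,T;\cH)\cap L^2(0,T;H^{1,0})\ \subset\ \cY=L^4(0,T;\cH\cap H^{1/2,0})\cap L^2(0,T;H^{1,0}).
\end{gather*}
We use the bilinear pairing $(f,g)=\int_\U f\cdot g$ and the forms
\[
\fa(f,g)=(\nabla_hf,\nabla_hg)+\nu(\p_zf,\p_zg),\qquad b(f,g,\phi)=(f\cdot\nabla g,\phi),\qquad [\sigma,\phi]=\int_{\T^2}\sigma\cdot\phi_{h|z=a}.
\]
A \emph{Leray solution} is a field $u\in L^2(0,T;\cV)$, weakly continuous in $\cH$, with $u(0)=u_0$, such that for all $t$ and all $\Phi\in H^1(0,T;\cV)$,
\begin{gather}
(u,\Phi)\big|_0^t=\int_0^t\big\{(u,\p_t\Phi+\e^{-1}e_3\wedge\Phi)-\fa(u,\Phi)+b(u,\Phi,u)+\gamma[\sigma^\e,\Phi]\big\},\label{weak}\\
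\tfrac12\|u(t)\|^2+\int_0^t\fa(u,u)\le\tfrac12\|u_0\|^2+\gamma\int_0^t[\sigma^\e,u].\label{energy}
\end{gather}

Let $\bP$ be the orthogonal projector on $\cH$, $L=\bP(e_3\wedge\cdot)$ and $\cL(\tau)=e^{-\tau L}$. Write $Jx=x^\perp=(-x_2,x_1)$. For $k\neq0$ in $\frac{2\pi}{a_1}\Z\times\frac{2\pi}{a_2}\Z\times\frac\pi a\Z$, let $\lambda_k=-k_3/|k|$ and
\[
N_k=\frac{e^{ik_h\cdot x_h}}{\sqrt{a_1a_2a}}\Big(\frac{\lambda_kk_h-ik_h^\perp}{|k_h|}\cos k_3z,\ \frac{i|k_h|}{|k|}\sin k_3z\Big).
\]
If $k_h=0$, the vector in front of the cosine is replaced by $(\operatorname{sgn}k_3,i)$. We add the two normalized constant fields proportional to $(\pm1,i,0)$, for which $\lambda=\mp1$. This gives an orthonormal basis of the complexification of $\cH$, with $LN_k=i\lambda_kN_k$ (see \cite{CDGG}). We denote by $\bP_K$ the projector on the modes $|k|\le K$.

The resonant form and the Ekman pumping operator are
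\begin{gather*}
(\bar Q(f,g),\phi)=\bar b(f,g,\phi)=\lim_{R\to\infty}\frac1R\int_0^Rb\big(\cL(\tau)f,\cL(\tau)g,\cL(\tau)\phi\big)\,d\tau,\\
S_BN_k=A_kN_k,\qquad A_k=\frac1{2\sqrt2\,a}\sum_\pm(1\pm\lambda_k)^2\sqrt{1\mp\lambda_k}\,(1\pm i).
\end{gather*}
The form $\bar b$ is first defined on finite sums of modes, and then extended by Lemma \ref{lem:res}.

\subsection{The wind and the limit equation}

Let $(\theta_\tau)_{\tau\in\R}$ be a measurable, measure preserving flow on a probability space $E$. It need not be ergodic. Let $\cX=H^1(0,T;H^{s_0}(\T^2))$, where $s_0$ is a sufficiently large absolute constant. We regard the wind as an $\cX^2$-valued process of the fast time, with
\[
\sigma(\tau;\omega)=\sigma(0;\theta_\tau\omega),\qquad \bE\|\sigma(0)\|_\cX^2<\infty .
\]
It is \emph{bounded} if $\|\sigma(0)\|_\cX\in L^\infty(E)$, and \emph{Gaussian} if it is a Gaussian process, centred or not. No regularity in $\tau$ is required. Our non-resonance hypothesis is
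\begin{equation}\tag{H}\label{H}
\bE\Big\|\int_0^Re^{\tau J}\sigma(\tau)\,d\tau\Big\|_\cX^2=o(R^{3/2})\qquad\text{as }R\to\infty .
\end{equation}

Write $\sigma=\operatorname{Re}(\varsigma\,\pol)$, where $\varsigma=\sigma_1-i\sigma_2$ and $\pol=(1,i)$, so that $J\pol=-i\pol$. The spectral theorem gives
\[
\varsigma(\tau)=\sum_\xi e^{i\xi\cdot x_h}\int_\R e^{i\lambda\tau}\,d\mathsf Z_\xi(\lambda),
\]
where each $\mathsf Z_\xi$ is an orthogonal random measure with values in $H^1(0,T)$. Define the finite measure $\mu(I)=\sum_\xi\langle\xi\rangle^{2s_0}\bE\|\mathsf Z_\xi(I)\|^2_{H^1}$. The left side of \eqref{H} is a constant multiple of $\int(\lambda-1)^{-2}\sin^2(R(\lambda-1)/2)\,d\mu$. Taking $R=1/r$ in one direction, and summing dyadically in the other, we see that \eqref{H} is equivalent to
\begin{equation}\label{Hmu}
\mu([1-r,1+r])=o(r^{1/2})\qquad\text{as }r\to0 .
\end{equation}

By the mean ergodic theorem, the limits
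\[
S_k=\lim_{R\to\infty}\frac1R\int_0^Re^{i\lambda_k\tau}[\sigma(\tau),\overline{N_k}]\,d\tau
\]
exist in $L^2(E;H^1(0,T))$. Under \eqref{H} they vanish when $k_h=0$. For fixed $k_h\ne0$ the $\lambda_k$ are distinct, so Bessel's inequality shows that $S=\sum S_kN_k$ belongs to $L^2(E;H^1(0,T;\cH))$. The envelope equation is
\begin{equation}\label{lim}
\p_tw+\bar Q(w,w)-\Delta_hw+\kappa S_Bw=\gamma S,\qquad w_{|t=0}=u_0 .
\end{equation}
This is the equation of \cite{D}, where $-S$ is denoted $S_T(\sigma)$. It has been solved for data with vertical regularity \cite{P,CDGG,D}. Under \eqref{H} the source need not lie in $H^{0,1}$, and we use the following result instead.

\begin{proposition}\label{prop:lim}
Let $u_0\in\cH$, $S\in L^2(0,T;\cH)$ and $\kappa,\gamma\ge0$. For all $a_1,a_2,a$, equation \eqref{lim} has a unique solution $w\in\cW$. It belongs to $C([0,T];\cH)$, and it depends continuously in $\cW$ on $(u_0,S,\kappa,\gamma)$.
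\end{proposition}

\subsection{Convergence results}

In both theorems, $u$ is any family of Leray solutions of \eqref{NS} which is measurable in $\omega$.

\begin{theorem}\label{thm:main}
Assume \eqref{regime}. Let $\sigma$ be bounded or Gaussian, and satisfy \eqref{H}. Let $u_0\in\cH$, and assume that either $\e^2=o(\nu)$ or $u_0\in H^{0,1}$. Let $w$ solve \eqref{lim}, and set $\delta=u-\cL(t/\e)w$. Then the following hold as $\e\to0$.
\begin{itemize}
\item[(i)] $\delta\to0$ in probability in $\cY$, and $\sup_{t\le T}\bE\min(1,\|\delta(t)\|)\to0$.
\item[(ii)] If $\sigma$ is Gaussian, or if the left side of \eqref{H} is $O(R^{3/2-c})$ for some $c>0$, then $\delta\to0$ in probability in $\cW$.
\item[(iii)] If $\sigma$ is bounded and $\mu$ vanishes near $1$, then $\delta\to0$ in $L^2(E;\cW)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\nu=\e$, $\beta=1/\e$ and $u_0\in\cH$. Say that the wind \emph{admits an envelope} if $u-\cL(t/\e)w\to0$ in probability in $\cY$ for some random $w\in\cY$.
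\begin{itemize}
\item[(i)] Let $\sigma$ be Gaussian, independent of the slow time, with finitely many horizontal modes. Then $\sigma$ admits an envelope if and only if \eqref{H} holds.
\item[(ii)] There is a smooth bounded wind which admits no envelope, and for which the left side of \eqref{H} is $O(R^{3/2})$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (iii) of Theorem \ref{thm:main} contains the main theorem of \cite{D}. There $u_0\in H^{0,1}$, the wind is bounded in our sense, and two hypotheses are imposed. Hypothesis (H2) says that a regularized Fourier transform of the paths tends to zero near $\pm1$. Their distributional Fourier transform then vanishes there, and so does $\mu$.

Hypothesis (H1), which we drop, implies that the Fourier transform of almost every path is a finite measure. The continuous part of this measure defines a stationary process. By Wiener's lemma its quadratic time mean is zero, so it vanishes. Thus (H1) forces almost periodic paths and excludes all nontrivial mixing winds. By contrast, \eqref{H} holds whenever the covariance of the wind is $o(|\tau|^{-1/2})$. For an Ornstein--Uhlenbeck wind, for example, its left side is $O(R)$.
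\end{remark}

\subsection{Strategy of proof}

Under \eqref{H}, the surface layer $V$ is small in $L^2$ but unbounded in $L^\infty$. If $\mu([1-r,1+r])\sim r^{1/2+2c}$ with $c$ small, its amplitude in the critical scaling is about $\e^{-1/4+c}$. The energy method of \cite{GM,M,D} loses a factor $\exp(C\|V\|_\infty^2)$, so it cannot be used as it stands.

We use the fact that the large part of $V$ changes sign after half an inertial period $\pi\e$. In a thin layer, so does every Leray solution, up to an error that we control. The dangerous term $b(u,V,u)$ is cubic, so it changes sign too, and its time integral is small. This is a finite difference version of a normal form argument \cite{Sh}. The underlying absence of resonant triads of inertial oscillations is well known, and it is used for analytic solutions of the primitive equations in \cite{GILT}. Once this term is removed, we conclude by filtering \cite{Sc,G} and a relative energy inequality.

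The boundary layers are built in Section \ref{sec:BL}, and the cancellation is proved in Section \ref{sec:half}. Sections \ref{sec:int}, \ref{sec:conv} and \ref{sec:sharp} contain the proofs of Proposition \ref{prop:lim}, Theorem \ref{thm:main} and Theorem \ref{thm:sharp}.

Throughout, $\chi\in C_c^\infty((-1,1);[0,1])$ equals $1$ on $[-\frac12,\frac12]$. For a horizontal field $\psi$ we set $\cD\psi=(\p_z\psi,-\dv_h\psi)$, which is divergence free. For $f\in\cH$ we have $f_3=\int_z^a\dv_hf_h=-\int_0^z\dv_hf_h$. The Cauchy--Schwarz and Hardy inequalities therefore give
\begin{equation}\label{hardy}
\|y^{-1/2}f_3\|_{L^\infty_zH^{s-1}_h}\ls\|f\|_s,\qquad \|f_3/y\|+\|f_3/z\|\ls\|f\|_1 .
\end{equation}
The bounds involving $y$ remain true when both sides are restricted to $\{y<d\}$.

\section{Construction of the boundary layer terms}\label{sec:BL}

Let $Z=y\p_y$. For a field $V$ supported in $\{y\le a/2\}$, set
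\[
X_0(V)=\sum_{l=0}^1\|Z^lV\|_4,\qquad X_1(V)=\sum_{l=0}^1\|\p_zZ^lV\|_4,\qquad X_\infty(V)=\sum_{l=0}^1\|Z^lV\|_{L^\infty_zH^4_h}.
\]
Then $X_\infty\ls(X_0X_1)^{1/2}\ls X_1$. If $V$ depends on time, $X_0^*,X_1^*,X_\infty^*$ denote the suprema of these norms over $[0,T]$. For any function of time we put
\[
F^+(t)=F(t+\pi\e)+F(t),
\]
and we set $X_+^*=\sup_{t\le T-\pi\e}X_0(V^+(t))$.

\begin{proposition}\label{prop:V}
Under the assumptions of Theorem \ref{thm:main}, there is a random field $V\in C([0,T];\cV)$, supported in $\{y\le a/2\}$, such that for all $\phi\in\cH\cap H^1$,
\begin{equation}\label{eqV}
\frac d{dt}(V,\phi)+\frac1\e(e_3\wedge V,\phi)+\fa(V,\phi)=\gamma[\sigma^\e,\phi]-\gamma(f^\e,\phi)-g(\phi).
\end{equation}
Here $|g(\phi)|\le G(t)(\|\phi\|+\sqrt\nu\|\p_z\phi\|)$, and the following properties hold.
\begin{itemize}
\item[(a)] We have $\sup_t\bE\|V(t)\|\to0$, and the following quantities tend to zero in $L^1(E)$:
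\begin{gather*}
\|G\|_{L^2_t},\qquad\|X_0(V)\|_{L^4_t},\qquad\e^{1/3}X_\infty^*,\qquad\e^{2/3}X_1^*,\\
\e^{1/20}\big(\kappa^{-1}X_0^*+\kappa^{-1}\e^{-1/2}X_+^*+\sqrt\nu\|\p_zV\|_{L^2_tL^2}\big).
\end{gather*}
\item[(b)] Almost surely, $f^\e$ is bounded in $L^2_t\cH$ and $\lim_{K\to\infty}\limsup_{\e\to0}\|(1-\bP_K)f^\e\|_{L^2_tL^2}=0$. For all $k$ and $t$, $\int_0^t(\cL(-s/\e)f^\e-S,\overline{N_k})\,ds\to0$ in $L^1(E)$.
\item[(c)] In case (ii) of the theorem, $\bE X_0^*\to0$. In case (iii), $X_\infty^*+\e^{-1/2}X_0^*$ is bounded by a deterministic constant.
\end{itemize}
\end{proposition}

\subsection{Profiles at the surface}

Define $n$ by $2^{-n-1}<\e\le2^{-n}$. For $j\in\Z$, let
\[
r_j=2^{-j},\qquad\rho_j=r_j/\e,\qquad\vartheta_j(\lambda)=\chi(2^j(\lambda-1))-\chi(2^{j+1}(\lambda-1)).
\]
On the support of $\vartheta_j$ we have $r_j/4\le|\lambda-1|\le r_j$. We build a layer only for the blocks $j\le n$, for which $\rho_j\ge1$. Block $j$ uses the viscosity
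\[
\nu_j=\e\kappa_j^2,\qquad\text{where}\quad\kappa_j=\max(\kappa,\alpha_j),\qquad\alpha_j=(1+|j-2n/3|)^{-4}.
\]
This modification is needed only when $\kappa\to0$. Note that $\gamma\ls\kappa\le\kappa_j\ls1$.

In the next lemma, profiles are functions of $z$ multiplied by $e^{i\xi\cdot x_h}$, a factor which we omit. Constants may contain a fixed power of $\langle\xi\rangle$; this is what determines $s_0$.

\begin{lemma}\label{lem:profile}
Let $j\le n$ and $r_j/4\le|\lambda-1|\le r_j$. There is a profile $\Psi_j(\lambda,\xi)\in\cV$, supported in $\{y\le a/2\}$, such that for $l=0,1$,
\begin{equation}\label{symbol}
X_0\big((r_j\p_\lambda)^l\Psi_j\big)\ls\kappa_j^{-1/2}\e^{1/2}r_j^{-3/4},\qquad X_1\big((r_j\p_\lambda)^l\Psi_j\big)\ls\kappa_j^{-3/2}\e^{-1/2}r_j^{-1/4}.
\end{equation}
For all $\phi\in\cH\cap H^1$,
\[
\e^{-1}(i\lambda\Psi_j+e_3\wedge\Psi_j,\phi)+\nu(\p_z\Psi_j,\p_z\phi)=[\pol,\phi]+(R_j^\infty+R_j,\phi)+\sqrt\nu(R_j',\p_z\phi).
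\]
Here $R_j^\infty$ is defined for all $j\in\Z$, does not depend on $\e,\nu,\beta$, and satisfies $\|R_j^\infty\|\ls1$. Moreover
\begin{equation}\label{residual}
\gamma(\|R_j\|+\|R_j'\|)\ls(\rho_j^{-1/10}+\alpha_j^{1/2})\max(1,r_j^{-1/4}).
\end{equation}
\end{lemma}

\begin{proof}
We write $r,\rho$ for $r_j,\rho_j$, and take $\Psi_j=B+W$.

\emph{First step. The viscous layer.} Define $m$ by $\e\nu_jm^2=i(\lambda-1)$ and $\operatorname{Re}m>0$. Then $\operatorname{Re}m\sim|m|\sim r^{1/2}/(\e\kappa_j)\gtrsim\rho^{1/2}$. Set
\[
F=\frac{e^{-my}}{\nu_jm^3}\chi(2y/a),\qquad B=\big(\p_z^2F\,\pol,\,-i(\xi\cdot\pol)\p_zF\big),\qquad P=-(\xi\cdot\pol)F .
\]
We have $\nu_j\p_zB_h=\pol$ at $z=a$. The operators $Z$ and $r\p_\lambda$ produce only polynomial factors in $my$. Hence the left sides of \eqref{symbol} for $B$ are $O(\nu_j^{-1}|m|^{-3/2})$ and $O(\nu_j^{-1}|m|^{-1/2})$, which are the required bounds.

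With $F_1=\nu_j(m^2F-\p_z^2F)$, a direct computation gives
\[
\e^{-1}(i\lambda B+e_3\wedge B+\nabla P)-\nu_j\p_z^2B=\big(\p_z^2F_1\,\pol+i\e^{-1}\xi P,\,-i(\xi\cdot\pol)\p_zF_1\big).
\]
Since $F_1$ is supported in $\{y\ge a/4\}$, its contribution is $O(e^{-c|m|})=O(\rho^{-1})$. Also $\e^{-1}\|P\|\ls r^{-1}|m|^{-3/2}\ls\rho^{-3/2}r^{-1/4}$. We put these terms in $R_j$.

The change of viscosity contributes $\nu^{-1/2}(\nu-\nu_j)\p_zB$ to $R_j'$. It vanishes unless $\kappa_j=\alpha_j$. In that case, since $\gamma\nu^{-1/2}\ls\e^{-1/2}$, its norm multiplied by $\gamma$ is $O(\alpha_j^{1/2}r^{-1/4})$.

Finally $B_3=-q$ at $z=a$, where $q=\e(\xi\cdot\pol)/(\lambda-1)=O(\rho^{-1})$. The field $W$ cancels this flux, and we take $W=0$ if $\xi=0$. In all cases we put $\sqrt\nu\,\p_zW$ in $R_j'$.

\emph{Second step. The lift for $j\le0$.} Take $W=\cD\big(iq|\xi|^{-2}\xi\,\chi(2y/a)\big)$. This field and its derivatives in $\p_z$ and $r\p_\lambda$ are $O(\rho^{-1})$, which is enough for \eqref{symbol} and \eqref{residual}. The field $R_j^\infty=\e^{-1}(i\lambda W+e_3\wedge W)$ does not depend on $\e$. It is bounded because $|\lambda|\le5|\lambda-1|$.

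\emph{Third step. The lift for $j\ge1$.} The previous choice would leave an error of size $1/r$, so we use a truncated inertial wave. Define $p\in\R_+\cup i\R_+$ by $p^2=\lambda^2|\xi|^2/(\lambda^2-1)$, and set
\[
d=\frac a2\min(1,r^{1/2}\rho^{1/5}),\qquad F_2=\frac qp\,e^{-py}\chi(y/d),\qquad W=\Big(\frac i{|\xi|^2}\Big(\xi+\frac i\lambda\xi^\perp\Big)\p_z^2F_2,\ \p_zF_2\Big).
\]
Then $\dv W=0$, $W_3=q$ at $z=a$, and
\begin{equation}\label{wave}
\e^{-1}\big(i\lambda W+e_3\wedge W-i\lambda\nabla F_2\big)=-\frac{\lambda^2-1}{\e\lambda|\xi|^2}(\p_z^2F_2-p^2F_2)\,(\xi,0).
\end{equation}
We have $|p|\sim|\xi|r^{-1/2}$ and $1\ls|p|d\ls\rho^{1/5}$. Thus $|W|\ls\rho^{-1}r^{-1/2}$. A derivative $\p_z$ costs a factor $r^{-1/2}$, while each of $Z$ and $r\p_\lambda$ costs $\rho^{1/5}$. Since $d^{1/2}\ls r^{1/4}\rho^{1/10}$, the left sides of \eqref{symbol} for $W$ are $O(\rho^{-1/2}r^{-1/4})$ and $O(\rho^{-1/2}r^{-3/4})$. This gives \eqref{symbol}, and also $\sqrt\nu\|\p_zW\|\ls\rho^{-1}r^{-1/4}$.

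The right side of \eqref{wave} is $O(1/d)$ pointwise, hence $O(d^{-1/2})$ in $L^2$. Let $R_j^\infty$ be its value for $d=a/2$, which is bounded and independent of $\e$. If $d<a/2$, the difference has norm $O(d^{-1/2})=O(r^{-1/4}\rho^{-1/10})$, and we put it in $R_j$.
\end{proof}

\subsection{Estimates on the random layer}

We now prove Proposition \ref{prop:V}. Set
\[
\mathbf V_j(\tau)=\sum_\xi\int e^{i\lambda\tau}\vartheta_j(\lambda)\Psi_j(\lambda,\xi)\,d\mathsf Z_\xi(\lambda),\qquad V(t)=\gamma\operatorname{Re}\sum_{j\le n}\mathbf V_j(t,t/\e).
\]
For each $\tau$, $\mathbf V_j(\tau)$ is an $H^1$ function of the slow time, and $\mathbf V_j(t,\tau)$ is its value at $t$. Let
\[
\mu_j=\mu(\operatorname{supp}\vartheta_j)^{1/2},\qquad\eta_j=\mu_j\max(1,r_j^{-1/4}),\qquad x_j=r_j\e^{-2/3}\sim2^{2n/3-j}.
\]
By \eqref{Hmu}, the sequence $\eta_j$ is bounded and tends to $0$ as $j\to+\infty$. Dominated convergence gives, for every $c>0$,
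\begin{equation}\label{sums}
\sum_{j\le n}(\rho_j^{-c}+\alpha_j^{1/2})\eta_j\to0\qquad\text{as }\e\to0 .
\end{equation}

$\bullet$ \emph{Bounds on one block.} Consider the stationary process
\[
Y_j(\tau)=\frac{\|\mathbf V_j(\tau)\|_{H^1_tX_0}+\min(1,r_j)^{-1}\|\mathbf V_j(\tau+\pi)+\mathbf V_j(\tau)\|_{H^1_tX_0}}{\kappa_j^{-1/2}\e^{1/2}r_j^{-3/4}}+\frac{\|\mathbf V_j(\tau)\|_{H^1_tX_1}}{\kappa_j^{-3/2}\e^{-1/2}r_j^{-1/4}},
\]
and let $Y_j^*=\sup_{0\le\tau\le T/\e}Y_j$. We have $|1+e^{i\pi\lambda}|\ls\min(1,r_j)$ on the block. By \eqref{symbol}, $Y_j$ is therefore the norm of a process obtained from $\varsigma$ by a multiplier with values in a Hilbertizable space. This multiplier is supported in $|\lambda-1|\le r_j$, and it is $O(1)$ together with its derivative $r_j\p_\lambda$.

Multiplying the process by $e^{-i\tau}$ does not change its norm. Hence $\|Y_j\|_{L^2(E)}\ls\mu_j$ and $\|\p_\tau Y_j\|_{L^2(E)}\ls r_j\mu_j$. In the Gaussian case the same bounds hold in every $L^p(E)$, $p<\infty$. From $(Y_j^*)^p\le Y_j(0)^p+p\int_0^{T/\e}Y_j^{p-1}|\p_\tau Y_j|$ we get
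\begin{equation}\label{max}
\|Y_j^*\|_{L^p(E)}\ls\rho_j^{1/p}\mu_j\qquad(p=2\text{ always};\ 2\le p<\infty\text{ if $\sigma$ is Gaussian}).
\end{equation}
By the Plancherel and Cauchy--Schwarz inequalities, the inverse Fourier transform of the multiplier is $O(1)$ in $L^1(\R_\tau)$. So $Y_j^*\ls1$ almost surely if $\sigma$ is bounded. We now use $\rho_j=x_j^{3/2}r_j^{-1/2}$, with $p=150$ in the Gaussian case. In both cases we obtain
\begin{equation}\label{Ystar}
\bE Y_j^*\ls\min\big(x_j^{3/4}\eta_j,\ 1+x_j^{1/100}\big).
\end{equation}

$\bullet$ \emph{Summation of the blocks.} The definition of $Y_j$ gives
\[
\e^{1/3}X_\infty^*+\e^{2/3}X_1^*\ls\sum_{j\le n}\big(x_j^{-1/2}+\alpha_j^{-1/2}x_j^{-1/4}\big)Y_j^* .
\]
By \eqref{Ystar}, the expectations of the terms decay geometrically in $|j-2n/3|$. Those with $|j-2n/3|$ bounded tend to zero with $\eta_j$. Hence the sum tends to zero in $L^1(E)$. In particular, the series defining $V$ converges almost surely in $C([0,T];\cV)$.

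Next, we use $H^1(0,T)\subset C^{1/2}$ for the shift of the slow time, and find
\[
\kappa^{-1}X_0^*+\kappa^{-1}\e^{-1/2}X_+^*\ls\sum_{j\le n}\alpha_j^{-1/2}\big(x_j^{-3/4}+\min(r_j^{1/4},r_j^{-3/4})\big)Y_j^* .
\]
By \eqref{Ystar}, the expectation of this sum is $O(n^3+n^2\e^{-1/100})$. At a fixed time, the norms in $L^2(E)$ of $X_0(V)$ and of $\sqrt\nu X_1(V)$ are bounded respectively by
\[
C\sum_{j\le n}\rho_j^{-1/2}\eta_j=o(1)\qquad\text{and}\qquad C\sum_{j\le n}r_j^{-1/4}\mu_j=O(n).
\]
Interpolating between $L^2_t$ and $L^\infty_t$ gives $\bE\|Y_j(\cdot/\e)\|_{L^4_t}\ls\rho_j^{1/4}\mu_j$. Therefore
\[
\bE\|X_0(V)\|_{L^4_t}\ls\sum_{j\le n}\rho_j^{-1/4}\eta_j\to0 .
\]
This proves (a), except for the bound on $G$.

For (c), we use $X_0^*\ls\sum x_j^{-3/4}Y_j^*$. In the Gaussian case, \eqref{max} with $p=4$ gives $\bE X_0^*\ls\sum\rho_j^{-1/4}\eta_j\to0$. If \eqref{H} holds with a power saving, then $\sum_{j\ge0}\eta_j<\infty$, and \eqref{Ystar} gives $\bE X_0^*\to0$ by dominated convergence. In case (iii), only the blocks $j\le j_0$ are present for some fixed $j_0$, and $Y_j^*\ls1$. This gives the deterministic bounds.

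$\bullet$ \emph{The equation.} Define
\[
f(\tau)=-\bP\operatorname{Re}\sum_\xi\int e^{i\lambda\tau}\sum_{j\in\Z}\vartheta_jR_j^\infty\,d\mathsf Z_\xi,\qquad f^\e(t)=f(t,t/\e).
\]
The process $f$ is stationary, has finite variance in $H^1(0,T;\cH)$, and does not depend on $\e,\nu,\beta$. Integrating the identity of Lemma \ref{lem:profile} gives \eqref{eqV}, where $g$ collects four terms. Each contributes $o(1)$ to $G$ in $L^2(E\times(0,T))$:
\begin{itemize}
\item[--] the errors $R_j$ and $R_j'$, by \eqref{residual} and \eqref{sums};
\item[--] the slow time derivative of $V$, together with $\Delta_hV$, which are $O(\sum\rho_j^{-1/2}\eta_j)$;
\item[--] the blocks $j>n$ of $f$, which are $O(\mu([1-\e,1+\e])^{1/2})$;
\item[--] the term $\gamma[\sigma_*^\e,\phi]$, where $\sigma_*$ is the part of the wind given by the multiplier $\chi(2^{n+1}(\lambda-1))$.
\end{itemize}
For the last term, use the trace inequality $\nu^{1/4}\|\phi_{|z=a}\|_{L^2_h}\ls\|\phi\|+\sqrt\nu\|\p_z\phi\|$. The contribution is then $O(\gamma\nu^{-1/4}\mu([1-\e,1+\e])^{1/2})$. This is $o(1)$ by \eqref{Hmu}, since $\gamma\nu^{-1/4}\ls\e^{-1/4}$.

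It remains to prove (b). We have
\[
\|(1-\bP_K)f^\e\|^2_{L^2_tL^2}\ls\e\int_0^{T/\e}\|(1-\bP_K)f(\tau)\|^2_{H^1_tL^2}\,d\tau .
\]
By Birkhoff's theorem, the right side converges almost surely to $T$ times a conditional expectation, which decreases to $0$ as $K\to\infty$. The same argument bounds $f^\e$, and also bounds $\sigma^\e$ in $L^2_tL^2_h$.

The last assertion of (b) does not involve $\nu$ or $\beta$, so we may take $\nu=\e$ and $\gamma=1$. Test \eqref{eqV} with $e^{i\lambda_kt/\e}\overline{N_k}$. The terms of order $1/\e$ cancel, and (a) yields
\[
\int_0^te^{i\lambda_ks/\e}\big\{[\sigma^\e,\overline{N_k}]-(f^\e,\overline{N_k})\big\}\,ds\to0\qquad\text{in }L^1(E).
\]
The integral of the first term tends to $\int_0^tS_k$, as one sees by freezing the slow time on short intervals. This proves Proposition \ref{prop:V}.\qed

\subsection{The layer at the bottom}

We use the classical Ekman layer \cite{M,CDGG}, and a corrector of Kato's type \cite{K} for the modes with $k_h=0$.

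\begin{lemma}\label{lem:bottom}
For each $k$ there is a field $N_k^\e=N_k+B_k\in\cV$, with horizontal frequency $k_h$, such that $B_k$ is supported in $\{z\le a/2\}$, $\|B_k\|\to0$ and $\sqrt\nu\|\p_zB_k\|=O(1)$. Uniformly in $\phi\in\cV$,
\begin{gather}
\e^{-1}(e_3\wedge N_k^\e-i\lambda_kN_k^\e,\phi)+\nu(\p_zN_k^\e,\p_z\phi)=\kappa(\Gamma_k,\phi)+o(1)\big(\|\phi\|+\sqrt\nu\|\p_z\phi\|\big),\label{bot1}\\
|b(\phi,B_k,\phi)|\le o(1)\,\|\phi\|_1\sqrt\nu\|\p_z\phi\|.\label{bot2}
\end{gather}
Here $\Gamma_k\in\cH$ does not depend on $\e,\nu$, and its projection on $\ker(L-i\lambda_k)$ is $A_kN_k$.
\end{lemma}

\begin{proof}
If $k_h=0$, take $B_k=-\chi(z/\nu^{3/4})N_{k|z=0}$ and $\Gamma_k=0$. Then $e_3\wedge B_k=i\lambda_kB_k$, $\sqrt\nu\|\p_zB_k\|\to0$ and $A_k=0$. This gives \eqref{bot1}.

If $k_h\ne0$, write $N_{k,h|z=0}=n^++n^-$ with $Jn^\pm=\pm in^\pm$. Then $|n^\pm|^2=(1\pm\lambda_k)^2/(2a_1a_2a)$. Set
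\[
m_\pm=\frac{\sqrt{1\mp\lambda_k}\,e^{\pm i\pi/4}}{\sqrt{\e\nu}},\qquad B_k=\cD\Big(\chi(2z/a)\sum_\pm\frac{e^{-m_\pm z}-1}{m_\pm}\,n^\pm\Big).
\]
Apply the operator $\e^{-1}(e_3\wedge\cdot-i\lambda_k)-\nu\p_z^2$ to $B_k$. The exponential terms give an exponentially small horizontal component, and a vertical component $O(e^{-cz/\sqrt{\e\nu}})$. The rest of $B_k$ is $\sqrt{\e\nu}$ times a fixed smooth field. Hence, for a fixed $\Gamma_k$,
\[
\bP\big[\e^{-1}(e_3\wedge N_k^\e-i\lambda_kN_k^\e)-\nu\p_z^2N_k^\e\big]=\kappa\Gamma_k+o(1)\quad\text{in }L^2,
\]
which gives \eqref{bot1}.

The only basis vector with horizontal frequency $k_h$ and eigenvalue $i\lambda_k$ is $N_k$. Pair the last identity with $\overline{N_k}$, take $\nu=\e$, and integrate by parts. Only the boundary term at $z=0$ survives as $\e\to0$. Thus $(\Gamma_k,\overline{N_k})=a_1a_2\sum_\pm\e m_\pm|n^\pm|^2=A_k$.

In both cases $z|B_k|+z^2|\p_zB_k|=o(\sqrt\nu)$ uniformly. Then \eqref{bot2} follows from \eqref{hardy} and $\|\phi/z\|\le2\|\p_z\phi\|$.
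\end{proof}

\section{Cancellation over half an inertial period}\label{sec:half}

This section is deterministic. Let $u$ be a Leray solution on $[0,t_*]$, where $t_*\le T$. With norms taken on this interval, set
\[
M=1+\|u\|_\cY+\|\sigma^\e\|_{L^2_tL^2_h},\qquad M_\infty=\|u\|_{L^\infty_tL^2},\qquad D=\|\p_zu\|_{L^2_tL^2}.
\]
For $H\ge1$, let $\Pi_H$ be the projector on the horizontal frequencies $\langle\xi\rangle\le H$. We also use the norm
\[
\|\Phi\|_\star=\|\Phi\|_{L^\infty_zL^2_h}+\|y^{1/2}\p_z\Phi\|.
\]
If $\Phi$ vanishes at $z=0$, then $\|\Phi\|_\star\ls\|\p_z\Phi\|$. The constants below do not depend on $t_*$.

\begin{lemma}\label{lem:half}
Let $\psi=\Pi_H\psi\in H^2(\U)^2$, with $\psi=0$ at $z=0,a$ and $\p_z\psi=0$ at $z=0$. For $t\le t_*-\pi\e$,
\begin{multline*}
|(u^+(t),\cD\psi)|\ls\frac1\e\int_t^{t+\pi\e}\Big\{\|u\|_{1/2}\|\psi\|_{1/2}+\e\nu\|\p_zu\|\,\|\p_z\nabla\psi\|\\
+\e H\big(\|u\|_{1/2}^2+\|u\|_1+\|\sigma^\e\|_{L^2_h}\big)\|\nabla\psi\|_\star\Big\}\,ds .
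\end{multline*}
\end{lemma}

\begin{proof}
Use \eqref{weak} between $t$ and $t+\pi\e$, with $\Phi(s)=\cD(e^{-(s-t)J/\e}\psi)$. Since $\Phi(t+\pi\e)=-\Phi(t)$, the left side is $-(u^+(t),\cD\psi)$. Moreover $\p_s\Phi+\e^{-1}e_3\wedge\Phi=(0,\p_s\Phi_3)$, and
\[
|(u_3,\p_s\Phi_3)|\ls\e^{-1}\|u\|_{1/2}\|\psi\|_{1/2}.
\]
The viscous terms and the wind term are bounded by the Cauchy--Schwarz inequality. It remains to show that $|b(u,\Phi,u)|\ls H\|u\|_{1/2}^2\|\Phi\|_\star$.

For the part containing $\nabla_h\Phi$, this follows from $H^{1/2}(\T^2)\subset L^4(\T^2)$. For the other part, the fractional Leibniz rule and Bernstein's inequality give, at each height $z$,
\[
\|u\cdot\p_z\Phi\|_{H^{1/2}_h}\ls\|u\|_{H^{1/2}_h}\|\p_z\Phi\|_{L^\infty_h}+\|u\|_{L^4_h}\|\Lambda^{1/2}\p_z\Phi\|_{L^4_h}\ls H\|u\|_{H^{1/2}_h}\|\p_z\Phi\|_{L^2_h}.
\]
By \eqref{hardy}, $\|u_3\|_{H^{-1/2}_h}\ls y^{1/2}\|u\|_{1/2}$. Multiply these two bounds and integrate in $z$.
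\end{proof}

\subsection{Nonlinear estimate in the surface layer}

\begin{proposition}\label{prop:key}
Let $V\in C([0,T];\cV)$ be supported in $\{y\le d\}$, with $d\le a/2$. For all $H\ge1$ and $t\le t_*$,
\[
\Big|\int_0^tb(u,V,u)\Big|\ls M\,\|X_0(V)\|_{L^4_t}\,\|\mathbf 1_{y<d}\,u\|_{L^2_tH^{1,0}}+M^3\,\Xi,
\]
where
\[
\Xi=\frac{X_\infty^*}H+\e^{1/2}X_\infty^*M_\infty+X_+^*D^{1/2}+\e H\big(X_1^*+HX_\infty^*+X_0^*D\big)+\e\nu DX_1^*(H+D).
\]
\end{proposition}

\begin{proof}
\emph{First step. Two linear maps.} For $f\in\cV$, set
\[
\varphi_1[f]=f\cdot\nabla V_h,\qquad\varphi_2[f]=\sum_{i=1}^2f_i\nabla_hV_i-\nabla_h\int_0^z\p_zV_h\cdot f_h .
\]
Both fields are supported in $\{y\le d\}$. For $f,g\in\cV$, an integration by parts using $\p_zf_3=-\dv_hf_h$ gives
\[
b_h(f,V,g):=(f\cdot\nabla V_h,g_h)=(g_h,\varphi_1[f])=(f_h,\varphi_2[g]).
\]
We claim that $\varphi=\varphi_i[f]$ satisfies
\begin{gather}
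\|\varphi\|_{L^1_zL^2_h}\ls X_0\|\mathbf 1_{y<d}f\|_1,\qquad\|\varphi\|\ls X_\infty\|f\|_1,\label{phi1}\\
\|\varphi\|_\star\ls X_1\|f\|_1+X_0\|\p_zf\|,\label{phi2}\\
\|\p_z\varphi\|\ls X_1\big(H\|f\|_1+\|\p_zf\|\big)\qquad\text{if }f=\Pi_Hf.\label{phi3}
\end{gather}
There are three types of terms: $f_h\nabla_hV$, $f_3\p_zV$ and $\nabla_h\int_0^z\p_zV_h\cdot f_h$. In each, the factor containing $V$ is measured in $L^\infty_h$.

For \eqref{phi1}, the first type is immediate. For the second, write $f_3\p_zV=-(f_3/y)ZV$ and use \eqref{hardy}. For the third, use the dual Hardy inequality $\|\int_0^zF\|_{L^p_z}\le p\|yF\|_{L^p_z}$ with $p=1,2$.

For \eqref{phi2}, the inequality $\|y^{1/2}F\|_{L^\infty_z}\ls\|F\|_{L^2_z}+\|ZF\|_{L^2_z}$ gives
\[
\|y^{1/2}V\|_{L^\infty_zH^4_h}\ls X_0,\qquad\|y^{1/2}\p_zV\|_{L^\infty_zH^4_h}+\|y\p_z^2V\|_4\ls X_1 .
\]
We also have $\|f_3\|_{L^2_h}\ls y^{1/2}\|f\|_1$ and $\|\p_zf_3\|\ls\|f\|_1$. These bounds control $\|y^{1/2}\p_z\varphi\|$ for all three types, and $\|\varphi\|_{L^\infty_zL^2_h}$ for the second. For the other two types, use $\|\varphi\|_{L^\infty_zL^2_h}\le\|\p_z\varphi\|_{L^1_zL^2_h}$ and the Cauchy--Schwarz inequality.

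For \eqref{phi3}, use $X_\infty\ls X_1$ and
\[
\|f_3/y\|_{L^\infty_zL^2_h}\ls\|f\|_{L^\infty_zH^1_h}\ls\big(H\|f\|_1\|\p_zf\|\big)^{1/2}.
\]

\emph{Second step. Reductions.} Since $\p_zV_3=-\dv_hV_h$, we have $\|\nabla V_3\|_{L^2_zL^\infty_h}\ls X_0$. With \eqref{hardy}, this gives $|(u\cdot\nabla V_3,u_3)|\ls X_0\|u\|\,\|\mathbf 1_{y<d}u\|_1$. So we may replace $b$ by $b_h$. Let $F=b_h(\Pi_Hu,V,\Pi_Hu)$. By \eqref{phi1},
\[
|b_h(u,V,u)-F|\ls H^{-1}X_\infty\|u\|_1^2,\qquad|F|\ls X_\infty\|u\|_1\|u\| .
\]
In particular, the integral of $|F|$ over an interval of length at most $\pi\e$ is $O(\e^{1/2}X_\infty^*MM_\infty)$. It therefore suffices to bound $\int_0^{t-\pi\e}F^+$.

Fix a time $s$, and let $f_1=\Pi_Hu(s)$ and $f_2=\Pi_Hu(s+\pi\e)$. By trilinearity,
\begin{equation}\label{odd}
F^+(s)=b_h(f_2,V^+(s),f_2)+(u_h^+(s),\varphi),\qquad\varphi=\Pi_H\big(\varphi_1[f_1]-\varphi_2[f_2]\big),
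\end{equation}
where $\varphi_1,\varphi_2$ are formed with $V(s)$. By \eqref{phi1}, the first term is at most $CX_+^*\|f_2\|_1\|f_2\|^{1/2}\|\p_zf_2\|^{1/2}$. Its time integral is $O(M^{3/2}X_+^*D^{1/2})$.

\emph{Third step. A divergence free test function.} Set
\[
\psi_0(z)=-\int_z^ae^{-(z'-z)\Lambda}\varphi(z')\,dz',\qquad\psi=\zeta\psi_0,\qquad\zeta(z)=1-\chi(2z/a).
\]
Then $\psi$ is admissible in Lemma \ref{lem:half}, and $\p_z\psi=\varphi+(\zeta\Lambda+\zeta')\psi_0$. The kernel $\langle\xi\rangle^{1/2}e^{-\langle\xi\rangle|z|}$ is bounded in $L^2_z$, and $\langle\xi\rangle e^{-\langle\xi\rangle|z|}$ is bounded in $L^1_z$. The inequalities of Minkowski and Young therefore give
\[
\|\psi_0\|_{1/2}\ls\|\varphi\|_{L^1_zL^2_h},\qquad\|\psi_0\|_1+\|\p_z\psi_0\|\ls\|\varphi\| .
\]
It follows that
\begin{gather*}
|(u^+,\cD\psi)-(u_h^+,\varphi)|\ls\|u^+\|_{1/2}\|\varphi\|_{L^1_zL^2_h},\\
\|\nabla\psi\|_\star\ls\|\varphi\|_\star+H\|\varphi\|,\qquad\|\p_z\nabla\psi\|\ls\|\p_z\varphi\|+H\|\varphi\| .
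\end{gather*}
We now let $s$ vary. By \eqref{phi1}--\eqref{phi3},
\begin{align*}
\big\|\,\|\varphi\|_{L^1_zL^2_h}\big\|_{L^{4/3}_s}&\ls\|X_0(V)\|_{L^4_t}\|\mathbf 1_{y<d}u\|_{L^2_tH^{1,0}},\\
\big\|\,\|\nabla\psi\|_\star\big\|_{L^2_s}&\ls(X_1^*+HX_\infty^*)M+X_0^*D,\\
\big\|\,\|\p_z\nabla\psi\|\,\big\|_{L^2_s}&\ls X_1^*(HM+D).
\end{align*}
Apply Lemma \ref{lem:half} to the last term of \eqref{odd}, and integrate in $s$. Averaging over $[s,s+\pi\e]$ is a contraction on every $L^p$, so H\"older's inequality gives the remaining terms of the proposition.
\end{proof}

\subsection{Small scales in the interior}

\begin{lemma}\label{lem:anti}
Let $t_*=T$. If $M$ stays bounded and $\e D\to0$, then
\[
\lim_{K\to\infty}\limsup_{\e\to0}\|(1-\bP_K)u^+\|_{L^2(0,T-\pi\e;L^2)}=0 .
\]
\end{lemma}

\begin{proof}
Since $\|(1-\Pi_H)u\|_{L^2_tL^2}\le M/H$, it suffices to treat $g=\Pi_H(1-\bP_K)u^+(t)$, with $H$ fixed and $K\ge2H$. The field $g$ has vertical frequencies $|k_3|\ge K/2$, and $\|\p_zg\|\le\|\p_zu^+\|$. Hence $\psi_1=\int_0^zg_h$ vanishes at $z=0,a$, and satisfies $\cD\psi_1=g$ and $\|\psi_1\|\ls\|g\|/K$.

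Let $\ell=(\e/(1+D))^{1/2}$ and $\psi=(1-\chi(z/\ell))\psi_1$. The field $\cD\psi-g$ is supported in $\{z\le\ell\}$, and Hardy's inequality gives
\[
|(u^+,\cD\psi-g)|\ls\ell\|\p_zu^+\|\,\|g\|,\qquad\|\nabla\psi\|_\star\ls\|\p_z\nabla\psi\|\ls\|\p_zg\|+(H+\ell^{-1})\|g\| .
\]
Since $(u^+,g)=\|g\|^2$, Lemma \ref{lem:half} yields
\[
\|g\|^2_{L^2_tL^2}\ls M^3\big\{H^{1/2}K^{-1}+\ell D+\e(H+\nu D)(D+H+\ell^{-1})\big\}.
\]
All terms but the first tend to zero with $\e$.
\end{proof}

\section{The envelope equation}\label{sec:int}

Babin, Mahalov and Nicolaenko \cite{BMN} observed that resonant triads are as sparse as two-dimensional ones; see \cite{KY} for refinements. We need to remove the vertical derivative from $\bar b$ altogether. This is possible because the triads on which that derivative is large are sparser still.

\begin{lemma}\label{lem:res}
Summing over the permutations of $(f,g,\phi)$, we have
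\begin{equation}\label{bbar}
|\bar b(f,g,\phi)|\ls\sum\|f\|_{3/4}\|g\|_{3/4}\|\phi\|_{1/4}^{1/2}\|\phi\|_{3/4}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
In terms of coefficients in the basis, $\bar b$ is the sum of $f_kg_l\phi_m\,b(N_k,N_l,N_m)$ over the triples with $\lambda_k+\lambda_l+\lambda_m=0$. The constant modes do not contribute. Indeed $b$ vanishes if $N_l$ or $N_m$ is constant. If $N_k$ is constant, then $b$ is a multiple of $(N_l,N_m)$, which vanishes unless $\lambda_l+\lambda_m=0$, whereas $\lambda_k=\pm1$.

For the other modes, the coefficient vanishes unless $k_h+l_h+m_h=0$ and $k_3\pm l_3\pm m_3=0$. It satisfies
\[
|b(N_k,N_l,N_m)|\ls|l_h|+\mathbf 1_{k_3\ne0}\,|l_3|\,|k_h|/|k| .
\]
After changing the signs of $l_3$ and $m_3$, we may assume that
\[
k+l+m=0,\qquad|\lambda_k|\pm|\lambda_l|\pm|\lambda_m|=0 .
\]
Localize $\langle k_h\rangle,\langle l_h\rangle,\langle m_h\rangle$ dyadically. Let $H$ and $h$ be the largest and the smallest of the three sizes, and call \emph{low} one index of size $h$. We claim that the localized sum is at most
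\begin{equation}\label{dyadic}
CH^{3/2}h^{1/2}\|f\|\,\|g\|\,\|\phi\| .
\end{equation}
The two largest sizes are comparable, so \eqref{bbar} follows from \eqref{dyadic} by summation.

We use two facts. First, suppose that each value of one designated index occurs in at most $\mathcal N$ triples. Then $\sum|f_kg_l\phi_m|\le\mathcal N^{1/2}\|f\|\|g\|\|\phi\|$ by the Cauchy--Schwarz inequality.

Second, fix an index with nonzero third component. If another index moves along a line parallel to a coordinate axis, it meets at most eight resonances. Indeed, the squares $X,X',X''$ of the three frequencies must cancel
\[
X^2+X'^2+X''^2-2XX'-2XX''-2X'X''.
\]
Along the line this is a rational function whose numerator has degree at most eight. Let $X\in(0,1]$ correspond to the fixed index. The limit at infinity is $X^2$ on a horizontal line and $X^2-4X$ on a vertical one, so the function is not identically zero.

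We now distinguish three cases, with $C_1$ a large constant.

$\bullet$ \emph{First case: $k_3l_3m_3=0$.} The coefficient is $O(H)$. Select an index with zero third component, and fix an index which is neither this one nor the low one. All third components are then determined, so $\mathcal N\ls h^2$. This gives the factor $Hh$.

$\bullet$ \emph{Second case: $k_3l_3m_3\ne0$ and $|l_3|\le C_1(H+|k_3|)$.} The coefficient is again $O(H)$. Fix an index other than the low one. There are $O(h^2)$ choices for the horizontal part of the low index, and then at most eight for its third component. This gives $Hh$ again.

$\bullet$ \emph{Third case: $k_3l_3m_3\ne0$ and $|l_3|>C_1(H+|k_3|)$.} Localize $|l_3|\sim|m_3|\sim K$ dyadically. The coefficient is $O(K)$. Both $|\lambda_l|$ and $|\lambda_m|$ equal $1-O(H^2/K^2)$ and exceed $3/4$. Resonance therefore forces
\[
|\lambda_k|=\big||\lambda_l|-|\lambda_m|\big|\le\min(1/4,\,CH^2/K^2),\qquad\text{whence}\quad0<|k_3|\ls H^3/K^2 .
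\]
Fix one of $l,m$ which is not low. There are $O(H^3/K^2)$ choices for $k_3$. There are $O(h)$ choices for the first component of the low index, and then at most eight for its second. Thus $K\mathcal N^{1/2}\ls H^{3/2}h^{1/2}$. The sum over $K$ is handled by the Cauchy--Schwarz inequality on $g$ and $\phi$. This proves \eqref{dyadic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lim}]
Let $\cZ=L^8_tH^{1/4,0}\cap L^{8/3}_tH^{3/4,0}$, which contains $\cW$. By Lemma \ref{lem:res} and H\"older's inequality,
\begin{equation}\label{bZ}
\int|\bar b(f,g,\phi)|\,dt\ls\|f\|_\cZ\|g\|_\cZ\|\phi\|_\cZ .
\end{equation}
The linear part of \eqref{lim} is diagonal, and $\operatorname{Re}A_k\ge0$. By the energy estimate, it maps data in $\cH$ and sources in $\cZ'$ to solutions in $C_t\cH\cap L^2_tH^{1,0}$. The $\cZ$ norm of a given linear solution is small on short time intervals. Picard iteration in $\cZ$ therefore gives a local solution.

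Since $\bar b(w,w,w)=0$, the energy identity bounds $w$ in $\cW$ on its interval of existence. Then $\bar Q(w,w)\in\cZ'$ on that interval, so $w$ has a limit in $\cH$ at the endpoint and can be continued. Finally, \eqref{bbar}, interpolation and Young's inequality give
\begin{equation}\label{stab}
|\bar b(\varrho,w,\varrho)|\le\tfrac12\|\varrho\|_1^2+C(1+\|w\|^2)\|w\|_1^2\,\|\varrho\|^2 .
\end{equation}
Uniqueness and continuous dependence follow by Gronwall's lemma.
\end{proof}

When $\nu=O(\e^2)$ we also use the following known result \cite[Proposition 6.5]{CDGG}, recalled in \cite[\S1.2]{D}:
\begin{equation}\label{reg}
\text{if $\kappa=\gamma=0$ and $u_0\in\cH\cap H^{0,1}$, then $w\in L^2(0,T;H^{1,1})$.}
\end{equation}
The mean of $u_0$ plays no role here, since the constant modes do not appear in $\bar b$.

\section{Proof of convergence}\label{sec:conv}

Let $V$ be given by Proposition \ref{prop:V}, and set $v=u-V$. We write $\cL$ for $\cL(t/\e)$. The main point is to prove that
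\begin{equation}\label{goal}
v-\cL w\to0\qquad\text{in probability in }\cW .
\end{equation}

It suffices to show that every sequence of parameters has a subsequence along which \eqref{goal} holds almost surely. We may thus assume that $\kappa$ and $\gamma$ converge. By Proposition \ref{prop:lim}, we may replace $w$ by the solution for their limits. We may also assume that either $\e^2=o(\nu)$, or $\nu=O(\e^2)$ and $u_0\in H^{0,1}$. Finally, we may assume that $V(0)\to0$ and that the convergences of Proposition \ref{prop:V}(a),(b) hold almost surely, with $t$ rational in (b). In particular $\cL^{-1}f^\e\rightharpoonup S$ in $L^2_t\cH$.

We now fix $\omega$. Further extractions may depend on $\omega$, since the limit in \eqref{goal} is zero for each of them.

\subsection{Uniform bounds}

For fixed $\e$, we have $V\in C_t\cV$, $\p_tV\in L^2_t\cV'$ and $\p_tu\in L^{4/3}_t\cV'$. After mollification in time, we may take $\Phi=V$ in \eqref{weak}, and $\phi=u$ or $\phi=V$ in \eqref{eqV}. Combining these identities with \eqref{energy} gives
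\begin{equation}\label{env}
\tfrac12\|v(t)\|^2+\int_0^t\fa(v,v)\le\tfrac12\|v(0)\|^2+\int_0^t\{\gamma(f^\e,v)+g(v)\}-I(t),\qquad I(t)=\int_0^tb(u,V,u).
\end{equation}
The function $I$ is continuous. Let $[0,t_*]$ be the largest subinterval of $[0,T]$ starting at $0$ on which $|I|\le1$. On this interval, Gronwall's lemma gives
\begin{equation}\label{bound}
\|v\|_\cW+\sqrt\nu\|\p_zv\|_{L^2_tL^2}\le C(\omega).
\end{equation}
By Proposition \ref{prop:V}(a), we deduce that $M\ls1$ and $M_\infty+\sqrt\nu D\ls\e^{-1/20}$.

Apply Proposition \ref{prop:key} with $d=a/2$ and $H=\e^{-1/3}$. The quantities $\|X_0(V)\|_{L^4_t}$, $X_\infty^*/H$, $\e HX_1^*$ and $\e H^2X_\infty^*$ tend to zero. Since $\sqrt\nu=\kappa\sqrt\e$, the other terms satisfy
\begin{align*}
\e^{1/2}X_\infty^*M_\infty&\ls\e^{1/6-1/20},&X_+^*D^{1/2}&\ls\e^{1/4-3/40},\\
\e HX_0^*D&\ls\e^{1/6-1/10},&\e\nu DX_1^*(H+D)&\ls\e^{1/3-1/10}.
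\end{align*}
Thus $\sup_{t\le t_*}|I(t)|\to0$. For small $\e$ it follows that $t_*=T$. Hence \eqref{bound} holds on $[0,T]$, and $I\to0$ uniformly.

\subsection{The filtered limit}

Subtracting \eqref{eqV} from \eqref{weak} gives
\begin{equation}\label{weakv}
(v,\Phi)\big|_0^t=\int_0^t\big\{(v,\p_t\Phi+\e^{-1}e_3\wedge\Phi)-\fa(v,\Phi)+b(u,\Phi,u)+\gamma(f^\e,\Phi)+g(\Phi)\big\}.
\end{equation}
The supports of $V$ and $B_k$ do not overlap. By \eqref{bot2} and \eqref{bound},
\begin{equation}\label{bNk}
b(u,N_k^\e,u)-b(v,N_k,v)\to0\qquad\text{in }L^1_t .
\end{equation}
Take $\Phi=e^{i\lambda_kt/\e}\overline{N_k^\e}$ in \eqref{weakv}. By \eqref{bot1} and \eqref{bNk}, the integrand is bounded in $L^2_t$, up to a term which tends to zero in $L^1_t$. By Ascoli's theorem, along a subsequence, each coefficient of $\cL^{-1}v$ converges uniformly to the corresponding coefficient of some $\tilde w\in\cW$.

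Set $v^\sharp=v-\cL\tilde w$. This field is bounded in $\cW$, and each of its coefficients tends to zero uniformly in $t$. Fix $N$, and set
\[
w^N=\bP_Nw=\sum_{|k|\le N}c_kN_k,\qquad U^0=\cL w^N .
\]
We have $c_k\in H^1(0,T)$, because $|\bar b(w,w,\overline{N_k})|=|\bar b(w,\overline{N_k},w)|\le C_k\|w\|^2$.

\begin{lemma}\label{lem:defect}
There is $\Theta\in L^2(0,T)$, independent of $N$ and $\e$, such that uniformly in $t$,
\[
\Big|\int_0^tb(v^\sharp,U^0,v^\sharp)\Big|\le\int_0^t\Theta\,\|v^\sharp\|\,\|v^\sharp\|_1+o(1).
\]
\end{lemma}

\begin{proof}
Suppose first that $\e^2=o(\nu)$. Then $\e D\ls\e\nu^{-1/2}+\e X_1^*\to0$, so Lemma \ref{lem:anti} applies. Moreover $V\to0$ and $\bP_Kv^\sharp\to0$ in $L^2_tL^2$, and $(1-\bP_K)\tilde w$ is small for large $K$. Hence $(v^\sharp)^+\to0$ in $L^2_tL^2$.

The bounded function $F_k=c_k\,b(v^\sharp,N_k,v^\sharp)$ is even in $v^\sharp$. It therefore satisfies $F_k(\cdot+\pi\e)-F_k\to0$ in $L^1_t$. Shifting the variable of integration by $\pi\e$, we find
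\[
(1-e^{-i\pi\lambda_k})\int_0^te^{-i\lambda_ks/\e}F_k(s)\,ds\to0 .
\]
Since $|\lambda_k|\le1$, this disposes of all modes with $\lambda_k\ne0$. The rest of $U^0$ does not depend on $z$. By Ladyzhenskaya's inequality on $\T^2$, it contributes at most $C\|w\|_1\|v^\sharp\|\|v^\sharp\|_1$ to the integrand.

Suppose now that $\nu=O(\e^2)$ and $u_0\in H^{0,1}$. Then $\kappa,\gamma\to0$, and \eqref{reg} applies. The formula for $N_k$ gives $\|((1-\bP_K)v^\sharp)_3\|\ls\|v^\sharp\|_1/K$. So $v_3^\sharp\to0$ in $L^2_tL^2$, and the term containing $\p_zU^0$ is $o(1)$. The other term is at most
\[
C\|\nabla_hU^0\|_{L^\infty_zL^2_h}\|v^\sharp\|\,\|v^\sharp\|_1\ls\|w\|_{H^{1,1}}\|v^\sharp\|\,\|v^\sharp\|_1 .\qedhere
\]
\end{proof}

\subsection{Energy estimate}

Below, $o(1)$ refers to $\e\to0$ with $N$ fixed, and is uniform in $t$. Set
\[
U=\operatorname{Re}\sum_{|k|\le N}c_ke^{-i\lambda_kt/\e}N_k^\e,\qquad\varrho=\tilde w-w^N,\qquad\delta_N=v-U^0=\cL\varrho+v^\sharp,
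\]
and $\mathcal R(\phi)=(\p_tU+\e^{-1}e_3\wedge U,\phi)+\fa(U,\phi)$. We combine \eqref{env}, equation \eqref{weakv} with $\Phi=U$, and the identity $\frac12\|U\|^2\big|_0^t+\int_0^t\fa(U,U)=\int_0^t\mathcal R(U)$. Using \eqref{bNk}, we obtain
\[
\tfrac12\|v-U\|^2\big|_0^t+\int_0^t\fa(v-U,v-U)\le\int_0^t\big\{\gamma(f^\e,v-U)-\mathcal R(v-U)-b(v,U^0,v)\big\}+o(1).
\]
We have $U-U^0\to0$ in $L^\infty_tH^{1,0}$, and $b(v,U^0,v)=b(U^0,U^0,\delta_N)+b(\delta_N,U^0,\delta_N)$. We evaluate $\mathcal R$ by \eqref{bot1} and drop the vertical dissipation. This gives
\begin{equation}\label{rel}
\tfrac12\|\delta_N(t)\|^2+\int_0^t\|\nabla_h\delta_N\|^2\le\tfrac12\|(1-\bP_N)u_0\|^2+\int_0^t\big\{(F^\e,\delta_N)-b(\delta_N,U^0,\delta_N)\big\}+o(1),
\end{equation}
where
\[
F^\e=\gamma f^\e-\cL(\p_t-\Delta_h)w^N-\kappa\operatorname{Re}\sum_{|k|\le N}c_ke^{-i\lambda_kt/\e}\Gamma_k-\bP(U^0\cdot\nabla U^0).
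\]

$\bullet$ \emph{The linear term.} The family $F^\e$ is bounded in $L^2_t\cH$, and
\[
\lim_{K\to\infty}\limsup_{\e\to0}\|(1-\bP_K)F^\e\|_{L^2_tL^2}=0 .
\]
By Proposition \ref{prop:V}(b), Lemma \ref{lem:bottom}, the Riemann--Lebesgue lemma and \eqref{lim},
\[
\cL^{-1}F^\e\rightharpoonup F_N:=\gamma(1-\bP_N)S+\bP_N\bar Q(w,w)-\bar Q(w^N,w^N).
\]
The coefficients of $\cL^{-1}\delta_N$ converge uniformly to those of $\varrho$. Hence $\int_0^t(F^\e,\delta_N)=\int_0^t(F_N,\varrho)+o(1)$. By \eqref{bZ} and the strong convergence of $\bP_N$ to the identity in $\cZ$,
\[
e_N:=\tfrac12\|(1-\bP_N)u_0\|^2+\int_0^T|(F_N,\varrho)|\to0\qquad\text{as }N\to\infty .
\]

$\bullet$ \emph{The quadratic term.} For fixed $N$, the form $b(\cdot,U^0,\cdot)$ is bounded on $L^2\times L^2$, and it couples each mode with finitely many others. Approximating $\varrho$ by finitely many modes, we find
\[
\int_0^tb(\delta_N,U^0,\delta_N)=\int_0^t\bar b(\varrho,w^N,\varrho)+\int_0^tb(v^\sharp,U^0,v^\sharp)+o(1).
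\]
By \eqref{stab} and Lemma \ref{lem:defect}, the modulus of this quantity is at most
\[
\tfrac12\int_0^t\big(\|\varrho\|_1^2+\|v^\sharp\|_1^2\big)+\int_0^t\Theta_1\big(\|\varrho\|^2+\|v^\sharp\|^2\big)+o(1),
\]
where $\Theta_1\in L^1(0,T)$ does not depend on $N$. The same approximation shows that $(\Lambda\cL\varrho,\Lambda v^\sharp)$ and $\Theta_1(\cL\varrho,v^\sharp)$ tend to zero in $L^1_t$. So the last bound equals
\[
\tfrac12\int_0^t\|\delta_N\|_1^2+\int_0^t\Theta_1\|\delta_N\|^2+o(1).
\]

$\bullet$ \emph{Conclusion.} Insert these estimates in \eqref{rel}. Gronwall's lemma gives $\limsup_{\e\to0}\|\delta_N\|_\cW^2\le Ce_N$, with $C$ independent of $N$. Since $w^N\to w$ in $\cW$, this proves \eqref{goal}.

Parts (i) and (ii) of Theorem \ref{thm:main} follow from \eqref{goal} and Proposition \ref{prop:V}(a),(c). In case (iii), \eqref{hardy} gives $|b(u,V,u)|\ls X_\infty^*\|u\|_1\|u\|$, and $X_\infty^*$ is bounded by a deterministic constant. Then \eqref{env} yields
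\[
\|u\|_\cW^2\le C\big(1+\|f^\e\|^2_{L^2_tL^2}+\|G\|^2_{L^2_t}\big)
\]
with $C$ deterministic. The term $\|f^\e\|^2_{L^2_tL^2}$ is dominated by ergodic averages of an integrable function, and we saw that $G\to0$ in $L^2(E\times(0,T))$. So the right side is uniformly integrable. Also $\|w\|_\cW^2\ls1+\|S\|^2_{L^2_tL^2}\in L^1(E)$. Convergence in probability therefore implies convergence in $L^2(E;\cW)$.\qed

\section{Optimality of the non-resonance condition}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. Sufficiency in (i) is part of Theorem \ref{thm:main}. The remaining assertions rest on the following lemma.

\begin{lemma}\label{lem:nec}
Let $\nu=\e$ and $\beta=1/\e$. Let $\sigma$ be a stationary wind of finite variance, independent of the slow time, which admits an envelope. Then for every $\theta\in C_c^\infty(0,T)$ and every horizontal Fourier coefficient $\hat\varsigma_\xi$,
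\[
I_\e:=\e^{-1/4}\int\theta(t)e^{-it/\e}\hat\varsigma_\xi(t/\e)\,dt\to0\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
By assumption, $M$ is bounded in probability. Approximating $w$ by finitely many modes, we also see that
\[
\ell_\e:=\|\mathbf 1_{y<\sqrt\e}\,u\|_{L^2_tH^{1,0}}\to0\qquad\text{in probability.}
\]
We may work on an event where $M$ is at most a large constant. There, \eqref{energy} and the trace inequality give $M_\infty^2+\e D^2\ls1+D^{1/2}$. Hence
\[
D\ls\e^{-2/3},\qquad M_\infty\ls\e^{-1/6}.
\]

Let $\phi(x_h)$ be a smooth real horizontal field, and take $\theta$ real. Set
\[
\psi=-\e^{-1/4}\,y\,\chi(y/\sqrt\e)\,\phi,\qquad V=\theta(t)\,\cD(e^{-tJ/\e}\psi).
\]
For this field, $X_0^*\ls1$, $X_\infty^*\ls\e^{-1/4}$, $X_1^*\ls\e^{-1/2}$ and $X_+^*\ls\e$. Apply Proposition \ref{prop:key} with $d=\sqrt\e$ and $H=\e^{-3/10}$. Then $\Xi\ls\e^{1/30}$, and therefore $|\int_0^Tb(u,V,u)|\ls\ell_\e+\e^{1/30}$.

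Now take $\Phi=V$ in \eqref{weak}. We claim that every term which is linear in $u$ is $O(\ell_\e)$. This is clear for the terms containing $\theta'$ or $\nabla_hV$. The term of order $1/\e$ involves only $u_3$, and we have $\|\mathbf 1_{y<d}u_3\|\ls\sqrt\e\|\mathbf 1_{y<d}u\|_1$ and $\|\psi\|_1\ls\sqrt\e$. Finally $\p_zV_h$ and $u_3$ vanish at $z=a$. Hence $\nu(\p_zu,\p_zV)=-\nu(u,\p_z^2V)$, where $\nu\|\p_z^2V\|\ls1$. This proves the claim.

Consequently
\[
\int_0^T[\sigma^\e,V]=\e^{-1/4}\int_0^T\theta(t)\int_{\T^2}(e^{tJ/\e}\sigma^\e)\cdot\phi\ \to\ 0\qquad\text{in probability.}
\]
Since $e^{\tau J}\sigma=\operatorname{Re}(e^{-i\tau}\varsigma\,\pol)$ and $\phi$ is arbitrary, the lemma follows.
\end{proof}

Choose $\theta\ge0$ with $\int\theta=1$. There is $c>0$ such that $|\int\theta(t)e^{ist}dt|\ge1/2$ for $|s|\le c$.

If $\sigma$ is Gaussian, so is $I_\e$, and convergence in probability implies $\bE|I_\e|^2\to0$. Let $\mu^\xi$ be the spectral measure of $\hat\varsigma_\xi$. Then
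\[
\bE|I_\e|^2\ge\tfrac14\,\e^{-1/2}\mu^\xi([1-c\e,1+c\e]).
\]
Summing over the finitely many modes gives \eqref{Hmu}. This proves (i).

For (ii), let $(\omega_j)_{j\ge1}$ be independent and uniform on $\R/2\pi\Z$, and take
\[
\varsigma(\tau)=\sum_{j\ge1}2^{-j/4}\exp\big(i(1+2^{-j})\tau+i\omega_j\big).
\]
This wind is stationary, smooth and bounded. It satisfies $\mu([1-r,1+r])\ls r^{1/2}$, so the left side of \eqref{H} is $O(R^{3/2})$. For $\xi=0$, we have $I_\e=\sum_jb_je^{i\omega_j}$ with
\[
b_j=(2^j\e)^{-1/4}\int\theta(t)e^{i2^{-j}t/\e}\,dt .
\]
For small $\e$, choose $j$ with $c\e/2<2^{-j}\le c\e$. Then $|b_j|\ge c'$, where $c'>0$ does not depend on $\e$. The symmetry $\omega_j\mapsto\omega_j+\pi$ shows that $|I_\e|\ge c'$ with probability at least $1/2$. By Lemma \ref{lem:nec}, this wind admits no envelope.\qed

\end{document}
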